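\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\renewcommand{\k}{\mathbf k}
\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Orbits of linear series in arbitrary characteristic}
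\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equivariant class of every $\GL(r+1)\times\GL(2)$-orbit closure in $\Hom(\k^{r+1},\Sym^d\k^2)$, over every algebraically closed field. This removes all the hypotheses from a theorem of Deopurkar and Patel. In small characteristic the class is not a function of the vanishing sequences; for pencils, it detects higher ramification. We then extend the formula to linear series on projective spaces of any dimension, in terms of a resolution of Wronskian ideals on the flag variety.
\end{abstract}

\maketitle

\section{Introduction}
Let $\k$ be an algebraically closed field. A linear map $s\colon\k^{r+1}\to\Sym^d\k^2$ amounts to a linear series on $\P^1$ with a list of generators. The group $\GL(r+1)\times\GL(2)$ changes the generators and the coordinates, and we write $\Orb(s)$ for the closure of the orbit of $s$. The equivariant class of $\Orb(s)$ counts the appearances of the series in families. Deopurkar and Patel \cite{DP} computed this class under three hypotheses: $d!\neq0$ in $\k$, the map $s$ is injective, and its image has finite stabiliser in $\PGL(2)$. We compute it without any hypothesis (Theorem~\ref{thm:main}), and then treat linear series on $\P^{n-1}$ for all $n$ (Theorem~\ref{thm:higher}).

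The answer in \cite{DP} depends only on the vanishing sequences of the series. This fails in small characteristic. The three pencils in Table~\ref{tab} have the same vanishing sequence at every point, and even the same Wronskian. Yet their orbit closures have different degrees, whether or not we weight by the stabiliser. What separates them is a finite set of rational numbers attached to each point, which we call its \emph{breaks}.

\begin{table}[ht]
\begin{tabular}{lccc}
\toprule
Pencil & Breaks at $\infty$ & Length of stabiliser & Pl\"ucker degree\\
\midrule
$\langle1,z^{25}+z^{10}+z\rangle$ & $7/4,\ 13/4$ & $15$ & $704$\\
$\langle1,z^{25}+z^{15}+z\rangle$ & $3/2,\ 9/2$ & $10$ & $2112$\\
$\langle1,z^{25}+z^{20}+z\rangle$ & $5/4,\ 23/4$ & $5$ & $6336$\\
\bottomrule
\end{tabular}
\medskip
\caption{Three orbit closures in $\Gr(2,\Sym^{25}\k^2)$ in characteristic $5$ (Example~\ref{ex}).}\label{tab}
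\end{table}

The subject goes back to the work of Aluffi and Faber on the degrees of orbits of binary forms \cite{AF93} and plane curves \cite{AF00}. Equivariant classes were found for binary forms and quartic curves in \cite{LPT}, for hyperplane arrangements in \cite{LPST}, and for general cubic surfaces in \cite{DPT}. After \cite{DP}, Deopurkar \cite{Deo} used Newton polygons to compute orbit classes in $\GL(2)$-representations in characteristic $0$; see also \cite{Got} for self-maps of $\P^1$. Applied to the Pl\"ucker vector of a series, the theorem of \cite{Deo} gives a class in the Pl\"ucker space, which is a coarser invariant than the class in the Grassmannian. For series of positive rank on $\P^2$ and $\P^3$, the computations we know of concern pencils and nets of conics \cite{Goe,Cho} and pencils of quadrics \cite{Kri}.

\subsection{Main theorem}
Let $S$ be the image of $s$ and set $m=\dim S$. Denote by $\mu_0,\dots,\mu_r$ and $\omega_1,\omega_2$ the Chern roots of the standard representations of $\GL(r+1)$ and $\GL(2)$. The letter $A$ stands for an $m$-element subset of $\{0,\dots,d\}$, and $|A|$ for the \emph{sum} of its elements. Following \cite{DP}, put
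\[
\phi_A=\prod_{j=0}^r\ \prod_{i\in\{0,\dots,d\}- A}\bigl((d-i)\omega_1+i\omega_2-\mu_j\bigr),\qquad
\psi_A=\phi_A(\omega_1,\omega_2)-\phi_A(\omega_2,\omega_1).
\]
For a function $\Phi$, put $\Phi_{\rm sym}=\Phi(\omega_1,\omega_2)+\Phi(\omega_2,\omega_1)$.

For $b\in\P^1$, let $a(b)$ be the vanishing sequence of $S$ at $b$, that is, the set of orders of vanishing of its non-zero members. Let $\epsilon$ be the vanishing sequence at a general point. We now interpolate between the two. Move $b$ to the origin, and write a basis of $S$ as polynomials $f_1,\dots,f_m$ in the affine coordinate $z$. Expand $f_j(x+z)=\sum_if_j^{[i]}(x)z^i$, and set
\[
\Wr_{b,A}(x)=\det\bigl(f_j^{[i]}(x)\bigr)_{i\in A,\ 1\le j\le m}.
\]
For a real number $u>0$, consider
\begin{equation}\label{eq:h}
h_b(u)=\min_A\bigl(\ord_{x=0}\Wr_{b,A}+u|A|\bigr).
\end{equation}
The \emph{breaks} at $b$ are the corners of this piecewise linear function. For all other $u$, the minimum is attained at a single $A$, which we call $a(b,u)$. It equals $a(b)$ for $u<1$ and $\epsilon$ for large $u$. If $a(b)=\epsilon$, then it equals $\epsilon$ for all $u$ (Proposition~\ref{prop:seq}). So the expression
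\begin{equation}\label{eq:theta}
\Theta=2\phi_\epsilon+\sum_{b\in\P^1}\int_0^\infty\bigl(\phi_{a(b,u)}-\phi_\epsilon\bigr)\,du
\end{equation}
is a finite rational linear combination of the $\phi_A$.

Let $\Gamma\subset\PGL(2)$ be the stabiliser group scheme of $S$. Let $g$ be its dimension, and let $\deg\Gamma$ be the degree of its closure in $\P^3=\P\End(\k^2)$. For finite $\Gamma$, this is the length.

\begin{theorem}\label{thm:main}
For every algebraically closed field $\k$ and every $s\in\Hom(\k^{r+1},\Sym^d\k^2)$, the $\GL(r+1)\times\GL(2)$-equivariant class of $\Orb(s)$ is given by
\begin{equation}\label{eq:main}
\deg\Gamma\cdot[\Orb(s)]=\left(\frac{(-\omega_1)^g\,\Theta}{(\omega_1-\omega_2)^3}+\frac{g(-\omega_1)^{g-1}\phi_\epsilon}{(\omega_1-\omega_2)^2}\right)_{\rm sym}.
\end{equation}
In particular, if $\Gamma$ is finite, then
\begin{equation}\label{eq:finite}
\deg\Gamma\cdot[\Orb(s)]=\frac1{(\omega_1-\omega_2)^3}\left(2\psi_\epsilon+\sum_{b\in\P^1}\int_0^\infty\bigl(\psi_{a(b,u)}-\psi_\epsilon\bigr)\,du\right).
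\end{equation}
\end{theorem}

Call $b$ \emph{tame} if it has no break greater than $1$. At a tame point, the integral in \eqref{eq:finite} is $\psi_{a(b)}-\psi_\epsilon$. If $d!\ne0$, then $\epsilon=\{0,\dots,m-1\}$ and all points are tame, and we recover the theorem of \cite{DP} (Remark~\ref{rem:DP}). At the other extreme, suppose that $S$ is a base-point free pencil whose map $\P^1\to\P^1$ is locally Galois at $b$, with ramification groups $G_0\supset G_1\supset\cdots$. Then the integral is
\[
\sum_{i\ge0}\bigl(\psi_{\{0,\#G_i\}}-\psi_{\{0,1\}}\bigr)
\]
(Proposition~\ref{prop:pencil}), in parallel with Hilbert's formula $\sum(\#G_i-1)$ for the different.

The following consequence gives the exact range of validity of the earlier formula. It also gives the non-equivariant class in closed form, which \cite{DP} does not do in any characteristic. For a partition $\lambda$ of $3$, let $s_\lambda(A)$ be the Schur polynomial evaluated at the numbers $a-d/2$ for $a\in A$.

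\begin{corollary}\label{cor:main}
Assume that $\Gamma$ is finite.
\begin{enumerate}
\item Formula \eqref{eq:finite} remains true with every integral replaced by $\psi_{a(b)}-\psi_\epsilon$ if and only if all points are tame.
\item The degree of the Schubert class $\sigma_\lambda$ on $\Orb(S)\subset\Gr(m,\Sym^d\k^2)$ is
\[
\frac{2}{\deg\Gamma}\left(2s_\lambda(\epsilon)+\sum_b\int_0^\infty\bigl(s_\lambda(a(b,u))-s_\lambda(\epsilon)\bigr)\,du\right).
\]
\end{enumerate}
\end{corollary}

\subsection{Orbit closures}
With $f_1,\dots,f_m$ as above, put
\[
S_b(x,t)=\langle f_1(x+tz),\dots,f_m(x+tz)\rangle,\qquad S_{b,u}=\lim_{x\to0}S_b(x,x^u)\quad(u\in\Q_{>0}).
\]
Write $S_A$ for the span of the monomials $z^a$ with $a\in A$.

\begin{theorem}\label{thm:closure}
The closure $\Orb(S)\subset\Gr(m,\Sym^d\k^2)$ is the union of the orbit of $S$ and the orbits of the subspaces $S_{b,u}$. Unless $u$ is a break at $b$, we have $S_{b,u}=S_{a(b,u)}$. In particular, $\Orb(S)$ contains only finitely many orbits.
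\end{theorem}

\subsection{Higher dimensions}
Now let $s\in\Hom(\k^{r+1},\Sym^d\k^n)$ have image $S$ of dimension $m$. Define $\Gamma\subset\PGL(n)$, $g$, and $\deg\Gamma$ as before, and define $\phi_A$ in the same way for a set $A$ of $m$ monomials. The Wronskians of $S$ generate ideals on the flag variety $F$ of $\k^n$, one for each weight $\lambda$ of $\wedge^m\Sym^d\k^n$. Choose an alteration $\pi\colon Y\to F$ on which they become monomials in normal crossings divisors $D_1,\dots,D_N$. The exponents span a Newton polyhedron, and its tangent cones give explicit rational functions $c_{\lambda,J}$, indexed by $\lambda$ and a multi-index $J$. Section~\ref{sec:higher} has the precise definitions.

\begin{theorem}\label{thm:higher}
For every $\k$, every $n\geq2$, and every $s$, the class $\deg\pi\cdot\deg\Gamma\cdot[\Orb(s)]$ equals
\[
\sum_{\sigma\in \mathfrak S_n}\sigma\left(\frac1{\prod_{i<j}(\omega_j-\omega_i)}\sum_{\lambda,J,Z}\phi_{A(\lambda,Z)}\int_Z\bigl(c_1(L_1)-\omega_1\bigr)^g\,c_{\lambda,J}(\xi)\,D^J\right).
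\]
Here $\sigma$ permutes the $\omega_i$, the $L_j$ are the tautological line bundles of $F$, and $\xi_j=\omega_{j+1}-\omega_j+c_1(L_j)-c_1(L_{j+1})$. The inner sum is over the pairs with $c_{\lambda,J}\neq0$ and the components $Z$ of $\bigcap_{J_i>0}D_i$, and $A(\lambda,Z)$ is the unique set of weight $\lambda$ whose Wronskian vanishes least along $Z$.
\end{theorem}

We deduce this from a formula for an arbitrary $\PGL(n)$-orbit in the projectivisation of a representation (Theorem~\ref{thm:general}). For $n\ge3$, the result is less explicit than Theorem~\ref{thm:main}: it takes $Y$ as an input, and we do not express it through classical invariants of the singularities of $S$.

\subsection{Ideas in the proof}
As in \cite{AF93,LPT,DP}, we resolve the map $\P^3\dashrightarrow\Gr$ that sends a matrix to the translate of $S$, and apply torus localisation. In \cite{DP}, the resolution rests on the finiteness of the Wronskian map, and that map need not even be defined in small characteristic. We use all the generalised Wronskians at once instead. The base ideal is then locally monomial in two variables, and a chain of blow-ups resolves it. Each isolated fixed point contributes in proportion to the length of an interval in the $u$-line, which accounts for the integral.

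Several ingredients are borrowed. Resolving an orbit map by Newton polygons is the method of \cite{Deo}. Generalised Wronskians and the determinant in Proposition~\ref{prop:seq}(3) come from the theory of St\"ohr and Voloch \cite{SV}. For pencils, \eqref{eq:h} encodes the classical ramification polygon. Our treatment of infinite stabilisers adapts the predegree polynomial of \cite{AF00}. Theorem~\ref{thm:higher} is in the spirit of Aluffi's integral formula for Segre classes of monomial schemes \cite{Alu}, and uses Brion's equivariant multiplicities \cite{Bri}.

\subsection{Organisation}
Section~\ref{sec:classes} reduces orbit classes to integrals. Section~\ref{sec:seq} studies the sequences $a(b,u)$. Section~\ref{sec:param} constructs the resolution and proves Theorem~\ref{thm:closure}. Section~\ref{sec:loc} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:higher}, which depends only on Section~\ref{sec:classes}, proves Theorem~\ref{thm:higher}.

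\subsection{Conventions}
Orbit closures are reduced. Projective spaces parametrise lines. Equivariant Chow groups are those of \cite{EG1}, with rational coefficients. This loses nothing in Theorems~\ref{thm:main} and~\ref{thm:higher}, where the integral Chow ring is torsion free. We let $w_1,\dots,w_n$ be the standard basis of $\k^n$, and $T\subset\GL(n)$ the diagonal torus, which acts on $w_i$ with weight $\omega_i$. An identity of $\GL(n)$-equivariant classes may be checked after restriction to $T$.

\section{Equivariant orbit classes}\label{sec:classes}
Let $\GL(n)$ act on a projective variety $M$, with the scalars acting trivially. Fix $o\in M$, with stabiliser scheme $\Gamma\subset\PGL(n)$ of dimension $g$. Let $\deg\Gamma$ be the degree of the closure of $\Gamma$ in $\P\End(\k^n)$.

A \emph{complete parametrisation} of the orbit of $o$ is a projective $\GL(n)$-variety $X$ that contains $\PGL(n)$, with the action by left multiplication, as a dense open subset. We require that the inclusion $\PGL(n)\subset\P\End(\k^n)$ and the orbit map extend to morphisms $\beta\colon X\to\P\End(\k^n)$ and $\rho\colon X\to M$. Set $H=\beta^*c_1(O(1))$.

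\begin{proposition}\label{prop:push}
In $A_*^{\GL(n)}(M)$, we have $\rho_*(H^g\cap[X])=\deg\Gamma\cdot[\Orb(o)]$.
\end{proposition}
\begin{proof}
The left side comes from the equivariant Chow group of $\Orb(o)$ in the top dimension $n^2-1-g$. So it is a multiple of the fundamental class, and we may find the multiple non-equivariantly. Over the orbit of $o$, the map $\rho$ is flat and its fibres are translates of each other. Hence the multiple is the degree of $H^g$ on the scheme $\rho^{-1}(o)$. The boundary $X-\PGL(n)$ is invariant and has smaller dimension than $X$, so it meets $\rho^{-1}(o)$ in dimension less than $g$. The rest of $\rho^{-1}(o)$ is $\Gamma$. Therefore the multiple is $\deg\Gamma$.
\end{proof}

Next, put $W=\Sym^d\k^n$. Let $\mathcal S$ and $\mathcal Q$ be the universal sub-bundle and quotient bundle on $\Gr=\Gr(m,W)$. The weights of $W$ are distinct, so the $T$-fixed points of $\Gr$ are the spans $S_A$ of sets of monomials. The following is a variant of \cite[\S2]{DP} that allows any rank.

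\begin{proposition}\label{prop:hom}
Let $s\in\Hom(\k^{r+1},W)$ have image $S$ of dimension $m$. The map
\[
c\mapsto\int_{\Gr}c_{\rm top}\Hom(\k^{r+1},\mathcal Q)\cap c
\]
sends $[\Orb(S)]$ to $[\Orb(s)]$, and sends $[S_A]$ to $\phi_A$.
\end{proposition}
\begin{proof}
Over $\Orb(S)$, the total space of $\Hom(\k^{r+1},\mathcal S)$ is the zero scheme in $\Orb(S)\times\Hom(\k^{r+1},W)$ of a regular section of $\Hom(\k^{r+1},\mathcal Q)$. It maps properly onto $\Orb(s)$. This map is birational, because taking the image is a morphism on the locus of maps of rank $m$. Pushing forward gives the first claim. The second follows by listing the weights of $\Hom(\k^{r+1},W/S_A)$.
\end{proof}

We use the localisation theorem in the following form \cite[\S2.3]{Bri}, \cite{EG2}. If a torus $\T$ acts on a scheme $Z$ and $T'\subset\T$ is a subtorus, then $A_*^{\T}(Z^{T'})\to A_*^{\T}(Z)$ becomes an isomorphism after inverting the characters that are non-trivial on $T'$. If $Z$ is smooth and $T'=\T$, then $[Z]=\sum[C]/c_{\rm top}(N_{C/Z})$, summed over the components $C$ of $Z^{\T}$.

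\section{Vanishing sequences and Wronskians}\label{sec:seq}
In Sections~\ref{sec:seq}--\ref{sec:loc}, we take $n=2$ and identify $w_1^{d-i}w_2^i$ with $z^i$. For $b\in\P^1$, let $g_b\in\GL(2)$ act by $f(z)\mapsto f(b+z)$ if $b\ne\infty$, and by $f(z)\mapsto z^df(1/z)$ if $b=\infty$. Let $f_1,\dots,f_m$ be a basis of $g_bS$, and write $o_b(A)=\ord_{x=0}\Wr_{b,A}$. Everything rests on the following observation:
\begin{equation}\label{eq:plucker}
\text{the Pl\"ucker coordinates of $S_b(x,t)$ are $t^{|A|}\Wr_{b,A}(x)$.}
\end{equation}
The function $h_b$ is a minimum of finitely many linear functions with integer coefficients. So there are finitely many breaks at $b$, and they are rational.

\begin{proposition}\label{prop:seq}
\leavevmode
\begin{enumerate}
\item If $u$ is not a break, then the minimum in \eqref{eq:h} is attained at a unique set $a(b,u)$. If $u$ is also rational, then $S_{b,u}=S_{a(b,u)}$.
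\item We have $a(b,u)=a(b)$ for $u<1$. For large $u$, we have $a(b,u)=\epsilon$, and $\epsilon$ is the unique set of least sum with $\Wr_{b,\epsilon}\ne0$. If $a(b)=\epsilon$, then there are no breaks at $b$.
\item The point $b$ is tame if and only if $\det\bigl(\binom{a}{i}\bigr)_{i\in\epsilon,\,a\in a(b)}\ne0$ in $\k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Away from the breaks, the set of minimisers is locally constant in $u$, and all minimisers have the same sum. So we may assume that $u$ is rational. By \eqref{eq:plucker}, the non-zero Pl\"ucker coordinates of $S_{b,u}$ are indexed by the minimisers. They all have the same weight, so $S_{b,u}$ is $T$-fixed. It is therefore spanned by monomials, and has only one non-zero Pl\"ucker coordinate.

(2) Choose the basis so that $f_j=z^{a_j}+(\text{higher terms})$, where $a(b)=\{a_1,\dots,a_m\}$. Then $f_j^{[i]}=\binom{a_j}{i}x^{a_j-i}+(\text{higher terms})$, and hence
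\begin{equation}\label{eq:lead}
\Wr_{b,A}=\det\Bigl(\tbinom{a_j}{i}\Bigr)_{i\in A,\,j}\;x^{|a(b)|-|A|}+(\text{higher terms}).
\end{equation}
For $u\le1$, it follows that
\[
o_b(A)+u|A|\ge u\,(o_b(A)+|A|)\ge u|a(b)|.
\]
Equality holds for $A=a(b)$, for which the matrix in \eqref{eq:lead} is unitriangular. Thus $h_b(u)=u|a(b)|$ for $u\le1$, and $a(b,u)=a(b)$ for $u<1$.

In particular, $a(b)$ is the unique set of least sum with $\Wr_{b,A}(0)\ne0$. By translation, the vanishing sequence at the point $x=c$ is the unique set of least sum with $\Wr_{b,A}(c)\ne0$. Taking $c$ general, we see that the general vanishing sequence $\epsilon$ exists and is the unique set of least sum with $\Wr_{b,\epsilon}\neq0$. So $\epsilon$ is the minimiser for large $u$. If $a(b)=\epsilon$, then $o_b(\epsilon)=0$, and $\epsilon$ is the minimiser for all $u$.

(3) As $\epsilon$ has the least sum, it is a minimiser for all $u>1$ if and only if it is a minimiser at $u=1$. The latter means $o_b(\epsilon)=|a(b)|-|\epsilon|$. Now use \eqref{eq:lead}.
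\end{proof}

\begin{remark}\label{rem:DP}
Suppose $d!\ne0$. For $A=\{0,\dots,m-1\}$, the determinant in \eqref{eq:lead} is $\prod_{i<j}(a_j-a_i)/(j-i)\neq0$. So $\epsilon=A$ and every point is tame. Moreover, a non-zero element of the Lie algebra of $\PGL(2)$ acts, up to conjugacy and scalars, as $z\,d/dz$ or $d/dz$. Since $d!\neq0$, a subspace stable under one of these operators is stable under all scalings or all translations. So a finite $\Gamma$ is reduced, and \eqref{eq:finite} for injective $s$ is exactly \cite[Theorem~1.1]{DP}.
\end{remark}

For pencils, the sequences $a(b,u)$ have a classical meaning. Suppose that $m=2$ and $b$ is not a base point. Choose the basis with $f_1(0)\ne0=f_2(0)$, and set $R=f_2/f_1$. Extend $\ord_{x=0}$ to a valuation $v$ on an algebraic closure of $\k((x))$. Let $n(u)$ be the number of solutions $Z$ of $R(Z)=R(x)$ with $v(Z-x)\ge u$, counted with multiplicity.

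\begin{proposition}\label{prop:pencil}
For all but finitely many $u>0$, we have $a(b,u)=\{0,n(u)\}$. If the extension $\k((x))/\k((R(x)))$ is Galois, with ramification groups $G_i$ in the lower numbering, then $n(u)=\#G_i$ for $i<u<i+1$.
\end{proposition}
\begin{proof}
We may take $u$ rational and different from all the $v(Z-x)$. The space $S_b(x,x^u)$ is spanned by $f_1(x+x^uz)$ and
\[
P(z)=f_2(x+x^uz)f_1(x)-f_1(x+x^uz)f_2(x).
\]
The first polynomial tends to a non-zero constant. The second has $n(u)\geq1$ roots $(Z-x)/x^u$ of positive valuation, and its other roots have negative valuation. So a multiple of $P$ tends to $z^{n(u)}$, and $S_{b,u}=\langle1,z^{n(u)}\rangle$.

The solutions $Z$ of positive valuation are the conjugates of $x$ over $\k((R(x)))$. In the Galois case, an automorphism $\tau$ lies in $G_i$ if and only if $v(\tau x-x)\ge i+1$ \cite[Chapter~IV]{Ser}.
\end{proof}

\section{Complete parametrisation of the orbit}\label{sec:param}
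Let $\Delta\subset\P^3=\P\End(\k^2)$ be the quadric of singular matrices. For each $b\in\P^1$, we have an open chart $\Omega_b\cong\A^3$ of $\P^3$, given by
\[
(y,x,t)\mapsto\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&x\\0&t\end{pmatrix}g_b.
\]
In this chart, $\Delta$ is $\{t=0\}$, and the orbit map $\rho$ of $S$ is
\[
\rho(y,x,t)=\begin{pmatrix}1&0\\y&1\end{pmatrix}S_b(x,t).
\]
The closure of $\{x=t=0\}$ is the invariant line $L_b\subset\Delta$ of matrices that kill the linear form vanishing at $b$. These lines are pairwise disjoint. Each is a single $\GL(2)$-orbit, and together they cover $\Delta$.

Let $B$ be the finite set of points with $a(b)\ne\epsilon$. For $b\in B$, start with the list $0/1,\,1/1,\,1/0$. Repeatedly insert the mediant $(q+q')/(\ell+\ell')$ between consecutive terms $q/\ell$ and $q'/\ell'$ that are both at least $1$. This is the Euclidean algorithm, and it reaches every rational number greater than $1$. All breaks are rational and at least $1$, so we arrive at a list
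\[
0=u_0<u_1<\dots<u_k<u_{k+1}=\infty,\qquad u_i=q_i/\ell_i,\qquad \ell_iq_{i+1}-\ell_{i+1}q_i=1,
\]
that contains all the breaks at $b$. The list depends on $b$, and we write $u_k(b)$ when this matters. Note that $\ell_k=1$ and
\begin{equation}\label{eq:farey}
u_{i+1}-u_i=\frac1{\ell_i\ell_{i+1}}\qquad(0\le i<k).
\end{equation}
For $b\notin B$, we take $k=0$ and the list $0/1,\,1/0$.

For each $b\in B$, blow up $L_b$. Label the exceptional divisor by $1/1$, and the proper transform $\widetilde\Delta$ of $\Delta$ by $1/0$. For each insertion of a mediant, blow up the intersection of the two corresponding divisors, and label the new divisor by the mediant. All centres are smooth and invariant, so the result is a smooth projective $\GL(2)$-variety $X$. Over a neighbourhood of $\{x=0\}\subset\Omega_b$, these are toric blow-ups in the variables $x,t$. So this part of $X$ is covered by charts indexed by $i=0,\dots,k$, with coordinates $(y,\zeta,\eta)$ such that
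\begin{equation}\label{eq:chart}
x=\zeta^{\ell_i}\eta^{\ell_{i+1}},\qquad t=\zeta^{q_i}\eta^{q_{i+1}}.
\end{equation}
Let $P_{b,i}$ be the origin of the $i$-th chart.

\begin{theorem}\label{thm:res}
The orbit map extends to a morphism $\rho\colon X\to\Gr(m,\Sym^d\k^2)$. For $u_i<u<u_{i+1}$, we have $\rho(P_{b,i})=S_{a(b,u)}$.
\end{theorem}
\begin{proof}
The interval $(u_i,u_{i+1})$ contains no break. Let $A_i$ be the value of $a(b,u)$ on it. By \eqref{eq:plucker} and \eqref{eq:chart}, a non-zero Pl\"ucker coordinate of $S_b(x,t)$ has the form
\[
\zeta^{\ell_io_b(A)+q_i|A|}\ \eta^{\ell_{i+1}o_b(A)+q_{i+1}|A|}
\]
times a polynomial in $x$ that does not vanish at $0$. Letting $u$ tend to the two ends of the interval, we see that $A_i$ minimises both exponents. For $A\ne A_i$, at least one exponent is strictly larger, since $A_i$ is the only minimiser inside the interval.

Divide all the Pl\"ucker coordinates by the one for $A_i$. The quotients are regular along $\{x=0\}$, and those with $A\ne A_i$ vanish at $\zeta=\eta=0$. Hence $\rho$ is regular over the origin of $\Omega_b$, and $\rho(P_{b,i})=S_{A_i}$. The translates of these origins cover $\Delta$, so $\rho$ is regular everywhere.
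\end{proof}

Thus $X$ is a complete parametrisation of the orbit of $S$. The theorem also shows that $a(b,u)$ does not depend on how we move $b$ to the origin.

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
We have $\Orb(S)=\rho(X)$. Every point of $X-\PGL(2)$ has a translate over the origin of some $\Omega_b$. The fibre there consists of the points $P_{b,0},\dots,P_{b,k}$ and rational curves joining consecutive ones. With its two ends removed, the $i$-th curve is a single $T$-orbit. It contains the limit of the arc $(y,x,t)=(0,x,x^{u_i})$, which maps to $S_{b,u_i}$. The result now follows from Theorem~\ref{thm:res} and Proposition~\ref{prop:seq}.
\end{proof}

\section{Localisation}\label{sec:loc}
Set $\delta=\omega_2-\omega_1$. On $\Omega_b$, the torus $T$ scales $y$ and $t$ with weight $\delta$ and fixes $x$. The fixed locus in $\P^3$ consists of the lines $\Lambda_1$ and $\Lambda_2$ of matrices with image $\langle w_1\rangle$ and $\langle w_2\rangle$. They are exchanged by the Weyl group, and $\Lambda_1\cap\Omega_b=\{y=t=0\}$. On $\Lambda_1$, we have $H=h-\omega_1$, where $h$ is the class of a point.

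\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $\rho_*(H^g\cap[X])$ in $A_*^T(\Gr)\otimes\Q(\omega_1,\omega_2)$. Inverting \eqref{eq:chart} gives $\zeta=x^{q_{i+1}}t^{-\ell_{i+1}}$ and $\eta=x^{-q_i}t^{\ell_i}$. So the tangent weights at $P_{b,i}$ are
\[
\delta,\qquad-\ell_{i+1}\delta,\qquad\ell_i\delta.
\]
The fixed locus over $\Lambda_1$ therefore consists of the isolated points $P_{b,i}$ with $b\in B$ and $0\le i<k$, and of the proper transform $\widetilde\Lambda_1$. The points of $\widetilde\Lambda_1$ are the $P_{b,k}$ for $b\in\P^1$.

By Theorem~\ref{thm:res} and \eqref{eq:farey}, the contribution of an isolated point $P_{b,i}$ is
\begin{equation}\label{eq:pt}
\frac{(-\omega_1)^g[S_{A_i}]}{-\ell_i\ell_{i+1}\delta^3}=\frac{(-\omega_1)^g}{(\omega_1-\omega_2)^3}\int_{u_i}^{u_{i+1}}[S_{a(b,u)}]\,du.
\end{equation}

On $\widetilde\Lambda_1$, the map $\rho$ is constant with value $S_\epsilon$. This curve is a ruling of $\widetilde\Delta\cong\Delta$, so its normal bundle in $\widetilde\Delta$ has degree $0$ and weight $\delta$. In the last chart at $b$, we have $t=\zeta^{u_k(b)}\eta$, where $\eta=0$ is $\widetilde\Delta$ and $\zeta$ is a coordinate on $\widetilde\Lambda_1$. Since $\Delta\cdot\Lambda_1=2$, the restriction of $O(\widetilde\Delta)$ to $\widetilde\Lambda_1$ has degree
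\[
e=2-\sum_{b\in B}u_k(b),
\]
and it also has weight $\delta$. So the contribution of $\widetilde\Lambda_1$ is
\begin{equation}\label{eq:curve}
[S_\epsilon]\int_{\P^1}\frac{(h-\omega_1)^g}{\delta(\delta+eh)}=\left(\frac{e(-\omega_1)^g}{(\omega_1-\omega_2)^3}+\frac{g(-\omega_1)^{g-1}}{(\omega_1-\omega_2)^2}\right)[S_\epsilon].
\end{equation}

We have $a(b,u)=\epsilon$ for $u>u_k(b)$, and hence
\[
e[S_\epsilon]+\sum_{b\in B}\int_0^{u_k(b)}[S_{a(b,u)}]\,du=2[S_\epsilon]+\sum_b\int_0^\infty\bigl([S_{a(b,u)}]-[S_\epsilon]\bigr)\,du.
\]
The contributions over $\Lambda_2$ are obtained by exchanging $\omega_1$ with $\omega_2$, and $A$ with $A^*=\{d-a\mid a\in A\}$. Add \eqref{eq:pt}, \eqref{eq:curve}, and their mirror images. By Proposition~\ref{prop:push}, we get
\begin{equation}\label{eq:gr}
\text{formula \eqref{eq:main} holds for $\Orb(S)\subset\Gr$, with each $\phi_A$ replaced by $[S_A]$.}
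\end{equation}
Proposition~\ref{prop:hom} turns this into \eqref{eq:main}. Setting $g=0$ gives \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The error made by the replacement is $(\omega_1-\omega_2)^{-3}$ times
\[
\sum_b\int_1^\infty\bigl(\psi_{a(b,u)}-\psi_\epsilon\bigr)\,du=\sum_Ac_A\psi_A,
\]
where $c_A$ is the total coefficient of $\psi_A$ on the left. If all points are tame, this is zero.

Conversely, suppose that it is zero. The $\phi_A$ are linearly independent over $\Q(\omega_1,\omega_2)$. Indeed, if we let the $\mu_j$ run through all the weights of $S_A$, with repetitions if necessary, then $\phi_A$ is the only one that does not vanish. Since $\psi_A=\phi_A-\phi_{A^*}$, we get $c_A=c_{A^*}$. Since $|A|+|A^*|=md$, it follows that
\[
0=\sum_Ac_A\bigl(|A|-md/2\bigr)=\sum_b\int_1^\infty\bigl(|a(b,u)|-|\epsilon|\bigr)\,du.
\]
By Proposition~\ref{prop:seq}(2), the integrand is positive wherever $a(b,u)\neq\epsilon$. So all points are tame.

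(2) The class $\sigma_\lambda$ is the Schur polynomial in the Chern roots of $\mathcal S^\vee$. Integrate it against \eqref{eq:gr} with $g=0$. The result is a constant, which we evaluate at $\omega_1=1/2$ and $\omega_2=-1/2$. There, $\sigma_\lambda$ restricts to $s_\lambda(A)$ at $S_A$, and to $-s_\lambda(A)$ at $S_{A^*}$. So the two halves of the symmetrisation are equal.
\end{proof}

For a pencil of quartics with six simple ramification points in characteristic $0$, part (2) gives the weighted degrees $2(-30+6\cdot7)=24$ and $2(-12+6\cdot6)=48$, in agreement with \cite[Table~1]{DP}.

\begin{example}\label{ex}
Let $\k$ have characteristic $p\geq3$, let $d=p^2$, and let $2\le c\le p-1$. Take $S=\langle1,f\rangle$, where $f=z^{p^2}+z^{cp}+z$. Since $f'=1$, we have $\epsilon=\{0,1\}$, $B=\{\infty\}$, and $a(\infty)=\{0,d\}$. The Wronskian of the pencil is $w_1^{2d-2}$. None of this depends on $c$.

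We apply Proposition~\ref{prop:pencil} at $\infty$. Write $1/Z=1/x+\theta$. The equation $f(1/Z)=f(1/x)$ becomes
\[
\theta+\sum_{j=1}^{c}\binom cjx^{-(c-j)p}\theta^{jp}+\theta^{p^2}=0.
\]
Its Newton polygon has vertices $(1,0)$, $(p,-(c-1)p)$, and $(p^2,0)$. Set $\kappa=(c-1)/(p-1)<1$. Besides $\theta=0$, there are $p-1$ roots of valuation $p\kappa$ and $p^2-p$ roots of valuation $-\kappa$. For each of these, $v(Z-x)=2+v(\theta)$. So the breaks are $2-\kappa$ and $2+p\kappa$, and $a(\infty,u)$ takes the successive values $\{0,d\}$, $\{0,p\}$, $\{0,1\}$.

Since $p\nmid2d-2$, the stabiliser scheme of the Wronskian is the group of maps $z\mapsto\alpha z+\gamma$. Such a map preserves $S$ if and only if $\gamma^p=0$ and $\alpha^{p^2}=\alpha^{cp}=\alpha$. Hence $\Gamma$ is finite of length $p\cdot\gcd(p^2-1,cp-1)$. As $\psi_{\{0,d\}}=0$, Theorem~\ref{thm:main} gives
\[
\deg\Gamma\cdot[\Orb(s)]=\frac{c-1}{p-1}\cdot\frac{(p+1)\psi_{\{0,p\}}-p\,\psi_{\{0,1\}}}{(\omega_1-\omega_2)^3}.
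\]
For the Pl\"ucker degree, we use Corollary~\ref{cor:main}(2) with $(|A|-d)^3$ in place of $s_\lambda(A)$, and find
\[
\deg\Orb(S)=\frac{2(c-1)(p-1)^2(p+1)(2p+1)}{\gcd(p^2-1,cp-1)}.
\]
Table~\ref{tab} is the case $p=5$.
\end{example}

\section{Linear series on projective space}\label{sec:higher}
Let $E$ be a representation of $\GL(n)$ on which the scalars act through a character. Let $M\subset\P E$ be a closed invariant subvariety, and fix $[v]\in M$. Define $\Gamma$, $g$, and $\deg\Gamma$ for $[v]$ as in Section~\ref{sec:classes}. For a linear series, we take $E=\wedge^m\Sym^d\k^n$, $M=\Gr$, and $v$ the Pl\"ucker vector of $S$.

\subsection{The Newton polyhedron}
Put $\alpha_j=\omega_{j+1}-\omega_j$. Write $\lambda'\le\lambda$ if $\lambda-\lambda'$ is a sum of $\alpha_j$'s. Let $B^-$ be the lower triangular group, and $U^-$ its unipotent radical. Let $F=B^-\backslash\GL(n)$. The coset of $h$ corresponds to the flag $V_j=h^{-1}\langle w_{j+1},\dots,w_n\rangle$, and we set $L_j=V_{j-1}/V_j$.

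Let $h$ be a local section of $\GL(n)\to F$, and let $(hv)_\lambda$ be the component of $hv$ of weight $\lambda$. For a linear series, the coordinates of $hv$ are the generalised Wronskians. Let $I_\lambda\subset O_F$ be generated by the coordinates of the $(hv)_{\lambda'}$ with $\lambda'\le\lambda$. It does not depend on $h$, because $U^-$ raises weights. Let $\Lambda$ be the set of weights of $E$ with $I_\lambda\ne0$.

Choose a smooth projective variety $Y$, a surjective generically finite map $\pi\colon Y\to F$, and a strict normal crossings divisor $D_1+\dots+D_N$ on $Y$, such that
\[
I_\lambda O_Y=O_Y\Bigl(-\sum_i\nu_i(\lambda)D_i\Bigr)\qquad(\lambda\in\Lambda).
\]
These exist in every characteristic. Blow up $\prod I_\lambda$, and apply de Jong's theorem \cite[Theorem~4.1]{dJ} that any proper closed subset of a projective variety becomes a strict normal crossings divisor on a smooth projective alteration. If $x_i$ is a local equation of $D_i$, then
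\[
(hv)_\lambda=x^{\nu(\lambda)}v_\lambda
\]
for a regular function $v_\lambda$ with values in the weight space $E_\lambda$.

Fix a character $\lambda_0$ with $\lambda_0\le\lambda$ for all $\lambda\in\Lambda$. Identify $\lambda$ with the vector of coefficients of $\lambda-\lambda_0$ in the basis $\alpha_j$. The \emph{Newton polyhedron} is
\[
P=\operatorname{conv}\{(\nu(\lambda),\lambda)\mid\lambda\in\Lambda\}+\R_{\ge0}^{N+n-1}.
\]
If $(\nu(\lambda),\lambda)$ is a vertex, let $C_\lambda$ be the cone spanned by $P-(\nu(\lambda),\lambda)$. For variables $X_1,\dots,X_N$ and $\xi_1,\dots,\xi_{n-1}$, define
\[
\mathcal L_\lambda(X,\xi)=X_1\cdots X_N\int_{C_\lambda}\exp\bigl(-\langle q,(X,\xi)\rangle\bigr)\,dq.
\]
If it is not a vertex, set $\mathcal L_\lambda=0$.

Triangulate $C_\lambda$ without adding rays. A simplicial cone with generators $q_i$ contributes $|\det(q_i)|/\prod\langle q_i,(X,\xi)\rangle$ to the integral. Since $\Lambda$ gives just one point for each weight, every linear form that occurs here either involves $\xi$ or is a multiple of some $X_i$. So $\mathcal L_\lambda$ is a rational function with a power series expansion
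\[
\mathcal L_\lambda=\sum_Jc_{\lambda,J}(\xi)X^J,\qquad c_{\lambda,J}\in\Q(\xi).
\]
For a multi-index $J$, put $D_J=\bigcap_{J_i>0}D_i$, with $D_J=Y$ if $J=0$. Let $D^J\in A_*(D_J)$ be the intersection product $\prod D_i^{J_i}$. It vanishes if $\sum J_i>\dim Y$. In the formula below, we substitute
\begin{equation}\label{eq:xi}
\xi_j=\alpha_j+c_1(L_j)-c_1(L_{j+1})
\end{equation}
and expand in the nilpotent classes $c_1(L_j)$.

\begin{theorem}\label{thm:general}
If $c_{\lambda,J}\ne0$, then $v_\lambda$ is nowhere zero on $D_J$, and it defines a morphism $\gamma_{\lambda,J}\colon D_J\to M^T$. In $A_*^T(M)\otimes\Q(\omega)$, the class $\deg\pi\cdot\deg\Gamma\cdot[\Orb([v])]$ equals
\[
\sum_{\sigma\in \mathfrak S_n}\sigma\left(\frac1{\prod_{i<j}(\omega_j-\omega_i)}\sum_{c_{\lambda,J}\neq0}(\gamma_{\lambda,J})_*\Bigl(\bigl(c_1(L_1)-\omega_1\bigr)^gc_{\lambda,J}(\xi)\cap D^J\Bigr)\right).
\]
Here $\mathfrak S_n$ acts on $M$ through permutation matrices, and permutes the $\omega_i$.
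\end{theorem}

\subsection{Complete collineations}
Let $\overline G$ be the closure of $\PGL(n)$ in $\prod_{j=1}^{n-1}\P\End(\wedge^j\k^n)$. This is the wonderful compactification, and we recall its local structure, which is valid in all characteristics \cite[\S6.1]{BK}. Let $\Omega\subset\overline G$ be the open set on which, for every $j$, the row of the $j$-th component indexed by $w_1\wedge\dots\wedge w_j$ is non-zero. These rows define a morphism $\Omega\to F$.
\begin{enumerate}
\item[(a)] Given a section $h$ over an open set $F'\subset F$, the map
\[
(y,t,f)\mapsto y\cdot\diag(1,t_1,t_1t_2,\dots,t_1\cdots t_{n-1})\cdot h(f)
\]
extends to an isomorphism $U^-\times\A^{n-1}\times F'\to\Omega|_{F'}$.
\item[(b)] The locus $\{t=0\}\subset\Omega$ is $U^-\times F$, and $\Omega^T=\{1\}\times F$. The fixed locus $\overline G{}^T$ is the disjoint union of the $\mathfrak S_n$-translates of $\Omega^T$.
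\end{enumerate}
In (a), the $j$-th diagonal entry is the induced map $L_j\to\langle w_j\rangle$. So $t_j$ is a section of $L_j\otimes L_{j+1}^{-1}$, which $T$ scales with weight $\alpha_j$. The equivariant class of the divisor $\{t_j=0\}$ is therefore \eqref{eq:xi}. Likewise, $H=c_1(L_1)-\omega_1$ on $\Omega^T$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mathcal X\subset\overline G\times M$ be the closure of the graph of the orbit map. It is a complete parametrisation. By Proposition~\ref{prop:push} and the localisation theorem, it suffices to write $[\mathcal X]$ as a class supported on $\mathcal X^T$. The class $[\mathcal X]$ is invariant under $\mathfrak S_n$. So by (b), it suffices to do this for the open part $\mathcal X_\Omega$ over $\Omega$, and then sum over $\mathfrak S_n$.

\emph{Step 1: the base ideal.} Put $\Omega_Y=\Omega\times_FY$. In the coordinates of (a), the rational map $\Omega_Y\dashrightarrow M$ is given by the vector
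\begin{equation}\label{eq:vec}
y\cdot\sum_{\lambda\in\Lambda}t^\lambda(hv)_\lambda=y\cdot\sum_{\lambda\in\Lambda}x^{\nu(\lambda)}t^\lambda v_\lambda.
\end{equation}
For $\lambda'\le\lambda$, the monomial $t^{\lambda'}$ divides $t^\lambda$. Hence the coordinates of this vector generate the ideal
\[
\sum_\lambda t^\lambda I_\lambda O_{\Omega_Y}=\bigl(x^{\nu(\lambda)}t^\lambda\mid\lambda\in\Lambda\bigr).
\]
Let $\mathcal X'\to\Omega_Y$ be the blow-up of this ideal. Then $\mathcal X'\to\mathcal X_\Omega$ is proper, $T$-equivariant, and generically finite of degree $\deg\pi$. So it suffices to localise $[\mathcal X']$.

\emph{Step 2: the toric model.} Let $\mathcal R\subset\A^N\times\A^{n-1}\times\P^{\#\Lambda-1}$ be the blow-up of the same monomial ideal, with $x_i$ and $t_j$ now regarded as coordinates on affine space. The torus $\T=\mathbf G_m^{N+n-1}$ acts on $\mathcal R$. We identify its equivariant Chow ring with $\Q[X,\xi]$, where $X_i$ and $\xi_j$ are the classes of the coordinate hyperplanes. Let $T'\subset\T$ be the subtorus that scales the $t_j$.

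The homogeneous coordinates on $\P^{\#\Lambda-1}$ have distinct $T'$-weights. Therefore
\[
\mathcal R^{T'}=\bigsqcup_\lambda\mathcal R_\lambda,\qquad\mathcal R_\lambda=\mathcal R\cap(\A^N\times\{0\}\times\{\lambda\}),
\]
where $\{\lambda\}$ denotes a coordinate point. Being closed and invariant, $\mathcal R_\lambda$ is a union of coordinate subspaces of $\A^N$. It is non-empty exactly when it contains the origin, which happens exactly when $(\nu(\lambda),\lambda)$ is a vertex of $P$.

After inverting the linear forms that involve $\xi$, we can write $[\mathcal R]=\sum\varrho_\lambda$, with $\varrho_\lambda$ supported on $\mathcal R_\lambda$. The group $A_*^{\T}(\mathcal R_\lambda)$ is generated over $\Q[X,\xi]$ by the classes of the coordinate subspaces in $\mathcal R_\lambda$ \cite[\S2.1]{Bri}. Multiplying by $X_i$ cuts such a subspace by $x_i=0$, if it is not already contained there. It follows that $A_*^{\T}(\mathcal R_\lambda)$ maps isomorphically onto a monomial ideal of $A_*^{\T}(\A^N)=\Q[X,\xi]$. This ideal contains $X^J$ if and only if
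\begin{equation}\label{eq:support}
\{x_i=0\text{ for all $i$ with }J_i>0\}\subset\mathcal R_\lambda.
\end{equation}

To identify $\varrho_\lambda$, we invert the remaining characters. Then $\varrho_\lambda$ becomes the class of the origin of $\mathcal R_\lambda$, which is $X_1\cdots X_N$, times the equivariant multiplicity of $\mathcal R$ at this point. The normalisation of $\mathcal R$ is the toric variety of $P$, and it has a single point over this one. The equivariant multiplicity of a toric variety at the fixed point of a vertex is the integral of $\exp(-\langle q,(X,\xi)\rangle)$ over the tangent cone at the vertex \cite[\S5.2]{Bri}. Thus $\varrho_\lambda=\mathcal L_\lambda$. The linear forms that involve $\xi$ are units in $\Q(\xi)[[X]]$, so we also conclude that \eqref{eq:support} holds whenever $c_{\lambda,J}\ne0$.

\emph{Step 3: pulling back.} The divisors $D_i$ and $\{t_j=0\}$ on $\Omega_Y$ are $T$-invariant and have strict normal crossings. So they define a smooth morphism of quotient stacks
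\[
[\Omega_Y/T]\to[\A^{N+n-1}/\T].
\]
It pulls $X_i$ back to $D_i$, and $\xi_j$ back to \eqref{eq:xi}. A linear form that involves $\xi$ pulls back to a non-zero linear form in the $\omega_i$ plus a nilpotent class, and so becomes invertible over $\Q(\omega)$.

Blowing up commutes with flat base change, so $\mathcal X'$ is the pull-back of $\mathcal R$. By (b), the subspace \eqref{eq:support} pulls back to a copy of $U^-\times D_J$ in $\mathcal X'$. Flat pull-back of $[\mathcal R]=\sum\varrho_\lambda$ gives
\[
[\mathcal X']=\sum_{\lambda,J}c_{\lambda,J}(\xi)\cap\bigl([U^-]\times D^J\bigr).
\]
The group $U^-$ is an affine space on which $T$ has the weights $\omega_j-\omega_i$ for $i<j$. Hence $[U^-]=[\{1\}]/\prod_{i<j}(\omega_j-\omega_i)$. We have now written $[\mathcal X']$ as a class supported on the fixed loci $\{1\}\times D_J$.

\emph{Step 4: the map to $M$.} Near the copy of $\{1\}\times D_J$ attached to $\lambda$, the monomial $x^{\nu(\lambda)}t^\lambda$ generates the base ideal on $\mathcal X'$. So dividing \eqref{eq:vec} by it gives a nowhere vanishing vector that defines the map to $M$. On $\{1\}\times D_J$, we have $y=1$, and the homogeneous coordinates indexed by $\lambda'\ne\lambda$ vanish. This vector is therefore $v_\lambda$, which proves the first assertion. Multiplying by $H^g$, pushing forward to $M$, and summing over $\mathfrak S_n$ gives the formula.
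\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Apply Theorem~\ref{thm:general} to $M=\Gr$. The set $M^T$ is finite, so $\gamma_{\lambda,J}$ is constant on each component $Z$ of $D_J$. Its value is $S_{A(\lambda,Z)}$, where $A(\lambda,Z)$ indexes the only Pl\"ucker coordinate of $v_\lambda$ that does not vanish on $Z$. This is the precise meaning of ``vanishes least'' in the statement. Proposition~\ref{prop:hom} now replaces $[\Orb(S)]$ by $[\Orb(s)]$, and each $[S_A]$ by $\phi_A$.
\end{proof}

\end{document}
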